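\documentclass[reqno, 11pt, letterpaper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A midpoint proof of orbital stability]{A midpoint proof of uniqueness and orbital stability for the pseudo-relativistic nonlinear Schr\"odinger equation}
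\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Jin proved that, for a large speed of light, the constrained energy minimizer of the one-dimensional mass-critical or supercritical pseudo-relativistic nonlinear Schr\"odinger equation is unique and orbitally stable. We give a short, self-contained proof. Testing the variational problem with the midpoint of two admissible functions, we bound their squared distance modulo symmetries by their excess energies. Existence, uniqueness and stability all follow from this one inequality, with constants independent of the speed of light. The proof uses neither rearrangement, nor elliptic regularity, nor the Euler--Lagrange equation of the relativistic problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns solitary waves of the pseudo-relativistic nonlinear Schr\"odinger equation (NLS)
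\begin{equation}\label{pNLS}
i\partial_t u=\cH_cu-|u|^{p-1}u,\qquad \cH_c:=\sqrt{-c^2\partial_x^2+\tfrac{c^4}{4}}-\tfrac{c^2}{2},
\end{equation}
on the real line, where $3\leq p<5$ and $c\geq1$ is the speed of light. The associated mass and energy are
$$\cM(u)=\|u\|_{L^2}^2,\qquad \cE_c(u)=\frac12\|\sqrt{\cH_c}u\|_{L^2}^2-\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1}.$$
By a \emph{solution} on an interval $I\ni0$, we mean a solution $u\in C(I;H^{1/2}(\R))$ that conserves both quantities.

Since $\cH_c$ has order one, these powers are mass-critical or supercritical. They are nevertheless subcritical for the formal limit $c\to\infty$, whose energy is
$$\cE_\infty(u)=\frac12\|\partial_xu\|_{L^2}^2-\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1}.$$
Bellazzini, Georgiev and Visciglia \cite{BGV} found local energy minimizers by restricting the kinetic energy. In the scaling of Hong and Jin \cite{HJ}, one fixes $M>0$ and studies
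$$\cJ_c(M):=\inf_{u\in\cA_c}\cE_c(u),\qquad \cA_c:=\Big\{u\in H^{1/2}(\R):\ \cM(u)=M,\ \|\sqrt{\cH_c}u\|_{L^2}\leq c^{\frac{p+3}{2(p-1)}}\Big\}.$$
The stability result in \cite{BGV} concerns the set of all minimizers. The main theorem of \cite{HJ} says that, for large $c$, this set is a single stable orbit of the \emph{symmetries} $u\mapsto e^{i\theta}u(\cdot-y)$.

We reprove that theorem in the following quantitative form, where
$$d_c(u,v):=\inf_{\theta,y\in\R}\big\|\sqrt{1+\cH_c}\big(e^{i\theta}u(\cdot-y)-v\big)\big\|_{L^2}.$$

\begin{theorem}[Uniqueness and orbital stability]\label{main}
Let $p\in[3,5)$ and $M>0$. There are $c_0,\delta_0,C>0$, depending only on $p$ and $M$, such that the following hold for every $c\geq c_0$.
\begin{enumerate}
\item[(i)] $\cJ_c(M)$ has a minimizer $Q_c$, and every minimizer equals $e^{i\theta}Q_c(\cdot-y)$ for some $\theta,y\in\R$.
\item[(ii)] If $u$ is a solution to \eqref{pNLS} on $I$ and $d_c(u(0),Q_c)\leq\delta\leq\delta_0$, then
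$$d_c(u(t),Q_c)\leq C\sqrt{\delta}\quad\textup{for all }t\in I.$$
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Taking $\delta=\min\{\delta_0,(\epsilon/C)^2\}$ gives \cite[Theorem 1.3]{HJ}, with $\delta$ independent of $c$. By (i), $Q_c$ is the minimizer constructed there, up to a symmetry.
\item The Cauchy theory in $H^{1/2}(\R)$ is taken as given in \cite{HJ}, and we do not revisit it. Part (ii) holds for every solution, unique or not, and keeps its $H^{1/2}$ norm bounded. This is the a priori bound by which solutions are continued to $I=\R$ in \cite{HJ}.
\end{enumerate}
\end{remark}

The theorem is a direct consequence of one inequality, in which no minimizer appears.

\begin{proposition}[Two-point inequality]\label{key}
Let $p\in[3,5)$ and $M>0$. There is $C=C(p,M)$ such that, for all sufficiently large $c$,
\begin{equation}\label{two-point}
d_c(u,v)^2\leq C\big\{\cE_c(u)+\cE_c(v)-2\cJ_c(M)\big\}\quad\textup{for all }u,v\in\cA_c.
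\end{equation}
\end{proposition}

Indeed, \eqref{two-point} says that minimizing sequences are Cauchy modulo symmetries, that any two minimizers agree, and that the energy controls the distance to the minimizer. To prove it, we use the normalized midpoint of $u$ and $v$ as a competitor. All first-order terms cancel, so $u$ and $v$ need not solve any equation. A Fourier multiplier that maps the relativistic energy space isometrically onto $H^1(\R)$ lets us pass to the limit $c\to\infty$ without any gain of regularity.

The proof in \cite{HJ} follows the scheme of Lenzmann \cite{Lenzmann}, which combines a non-relativistic limit with the non-degeneracy of the limit profile. These two principles are also ours, but most of the intermediate steps are no longer needed. In \cite{HJ}, a minimizer is obtained by excluding dichotomy and is shown to be even by a strict rearrangement inequality. Uniform $H^2$ bounds give the convergence of minimizers and Lagrange multipliers. An auxiliary eigenvalue problem, with its own $H^2$ bounds, gives the coercivity of the relativistic linearized operator. An energy expansion then yields uniqueness, and stability rests on the argument of Cazenave and Lions \cite{CL}. Of these steps, we retain only the energy expansion, now centered at the midpoint. Our inputs are the Gagliardo--Nirenberg inequality and two classical properties of the non-relativistic soliton. Versions of the latter are quoted in \cite{HJ}; we prove them in an appendix.

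\begin{remark}
The midpoint argument is modeled on the proof of the projection theorem in Hilbert spaces, and the derivation of a global quadratic bound by contradiction is in the spirit of Bianchi and Egnell \cite{BE}. For higher-order equations of fixed frequency, Choi, Hong and Seok \cite{CHS} already replaced symmetrization by a choice of phase and translation, and factored the square root of the kinetic operator out of the linearization. For the Hartree nonlinearity, Chen and Zeng \cite{CZ} recently shortened the proof of uniqueness by an implicit function argument; it takes the existence, symmetry and $H^2$ convergence of minimizers as input. For uniqueness at fixed frequency beyond the non-relativistic regime, see Lv \cite{Lv}. We use none of these results.
\end{remark}

\subsection{Organization of this paper}
Section \ref{sec:pre} contains a lower bound for the energy and the statements about the non-relativistic soliton. The isometry and the non-relativistic limit are in Section \ref{sec:limit}. Proposition \ref{key} is proved in Section \ref{sec:midpoint}, and Theorem \ref{main} in Section \ref{sec:main}. Appendix \ref{sec:soliton} supplies the proofs concerning the soliton.

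\section{Preliminaries}\label{sec:pre}

Constants, including those implicit in $\lesssim$, depend only on $p$ and $M$. Function spaces are regarded as real vector spaces, and $\langle f,g\rangle:=\re\int_\R f\bar g\,dx$.

\subsection{Non-relativistic soliton}
For $\omega>0$, the function
$$\phi_\omega(x)=\Big(\tfrac{(p+1)\omega}{2}\Big)^{\frac1{p-1}}\sech^{\frac{2}{p-1}}\Big(\tfrac{p-1}{2}\sqrt\omega\,x\Big)$$
solves $-\phi_\omega''+\omega\phi_\omega=\phi_\omega^p$. Its mass $\omega^{\frac{5-p}{2(p-1)}}\cM(\phi_1)$ is strictly increasing in $\omega$, because $p<5$. Define $\mu>0$ by $\cM(\phi_\mu)=M$, and put $Q:=\phi_\mu$. We work with the norms
$$\|f\|_{H^1}^2:=\|\partial_xf\|_{L^2}^2+\mu\|f\|_{L^2}^2,\qquad \|u\|_c^2:=\|\sqrt{\cH_c}u\|_{L^2}^2+\mu\|u\|_{L^2}^2.$$
From now on, $d_c$ is computed with $\|\cdot\|_c$, which changes only the constants. The equation for $Q$ gives
\begin{equation}\label{nehari}
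\|Q\|_{H^1}^2=\|Q\|_{L^{p+1}}^{p+1}.
\end{equation}
The functional $\cP(u):=\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}$ is of class $C^2$ on $L^{p+1}(\R)$, and its second variation at $Q$ is
$$\cB(z):=\cP''(Q)[z,z]=\int_\R Q^{p-1}\big\{p(\re z)^2+(\im z)^2\big\}\,dx.$$
The next two lemmas are classical, and are proved in Appendix \ref{sec:soliton}.

\begin{lemma}[Compactness; Cazenave--Lions \cite{CL}]\label{compact}
Let $\{f_n\}$ be bounded in $H^1(\R)$, with $\cM(f_n)\to M$ and $\limsup\cE_\infty(f_n)\leq\cE_\infty(Q)$. After passing to a subsequence and applying a symmetry to each term, $f_n\to Q$ in $H^1(\R)$.
\end{lemma}

\begin{lemma}[Non-degeneracy; Weinstein \cite{We}]\label{nondeg}
If $z\in H^1(\R)\setminus\{0\}$ satisfies $\langle z,Q\rangle=\langle z,iQ\rangle=\langle z,Q'\rangle=0$, then $\cB(z)<\|z\|_{H^1}^2$.
\end{lemma}

\subsection{Lower bound for the energy}
The symbol $h=h_c(\xi)\geq0$ of $\cH_c$ satisfies
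\begin{equation}\label{symbol}
\xi^2=h+\frac{h^2}{c^2}.
\end{equation}
Hence $h\leq\min\{\xi^2,c|\xi|\}$ and $|\xi|\leq\sqrt h+h/c$. In particular, $\|\cdot\|_c$ is equivalent to the $H^{1/2}$ norm for each fixed $c$. Write $K=\|\sqrt{\cH_c}u\|_{L^2}^2$. The Gagliardo--Nirenberg inequality $\|u\|_{L^{p+1}}^{p+1}\lesssim\|u\|_{L^2}^2\||\partial_x|^{1/2}u\|_{L^2}^{p-1}$ and the Cauchy--Schwarz inequality give, for all $c\geq1$,
\begin{equation}\label{GN}
\|u\|_{L^{p+1}}^{p+1}\lesssim\|u\|_{L^2}^2\Big(\|u\|_{L^2}\sqrt K+\frac Kc\Big)^{\frac{p-1}{2}}\lesssim\|u\|_{L^2}^2\|u\|_c^{p-1}.
\end{equation}
The first bound is a form of the modified Gagliardo--Nirenberg inequality of \cite{HJ}.

\begin{lemma}[Control of the norm]\label{bound}
For all sufficiently large $c$, we have $-\infty<\cJ_c(M)\leq\cE_\infty(Q)$ and
$$\|u\|_c^2\lesssim1+\cE_c(u)-\cJ_c(M)\quad\textup{for all }u\in\cA_c.$$
\end{lemma}

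\begin{proof}
Since $h\leq\xi^2$, we have $Q\in\cA_c$ for large $c$, and $\cJ_c(M)\leq\cE_c(Q)\leq\cE_\infty(Q)$. If $u\in\cA_c$, then $K\leq c^{\frac{p+3}{p-1}}$. As $p\geq3$, this gives $(K/c)^{\frac{p-1}{2}}\leq c^{-\frac{5-p}{p-1}}K$. By \eqref{GN} and $p<5$,
$$\cP(u)\leq C\Big(K^{\frac{p-1}{4}}+c^{-\frac{5-p}{p-1}}K\Big)\leq\frac K4+C'$$
for large $c$. Thus $\cE_c(u)\geq K/4-C'$, and the remaining claims follow.
\end{proof}

\section{Non-relativistic limit}\label{sec:limit}

For $u\in H^{1/2}(\R)$, we set
$$\tilde u:=\Big(\frac{\cH_c+\mu}{-\partial_x^2+\mu}\Big)^{1/2}u.$$
This map is linear and commutes with the symmetries. For a sequence $u_n$ attached to speeds $c_n$, we define $\tilde u_n$ using $c=c_n$.

\begin{lemma}[An isometry close to the identity]\label{isometry}
For $c\geq1$,
$$\|\tilde u\|_{H^1}=\|u\|_c,\qquad\|u-\tilde u\|_{L^2}+\|u-\tilde u\|_{L^{p+1}}\lesssim c^{-\frac{2}{p+1}}\|u\|_c.$$
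\end{lemma}

\begin{proof}
The identity is Plancherel's theorem. By \eqref{symbol}, the multiplier $\tau=\big(\frac{h+\mu}{\xi^2+\mu}\big)^{1/2}$ lies in $(0,1]$, and
$$(1-\tau)^2\leq1-\tau^2=\frac{h^2}{c^2(\xi^2+\mu)}\leq\frac{h}{c^2}.$$
Therefore $\|u-\tilde u\|_c\leq\|u\|_c$ and $\|u-\tilde u\|_{L^2}\leq c^{-1}\|u\|_c$. Now apply \eqref{GN} to $u-\tilde u$.
\end{proof}

\begin{lemma}[Limit of almost minimizers]\label{limit}
Suppose that $c_n\to\infty$, $u_n\in\cA_{c_n}$ and $\cE_{c_n}(u_n)-\cJ_{c_n}(M)\to0$. After passing to a subsequence and applying a symmetry to each $u_n$, we have $\tilde u_n\to Q$ in $H^1(\R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{bound}, $\|\tilde u_n\|_{H^1}=\|u_n\|_{c_n}$ is bounded. By Lemma \ref{isometry}, $\cM(\tilde u_n)\to M$ and
$$\cE_\infty(\tilde u_n)=\tfrac12\|u_n\|_{c_n}^2-\tfrac\mu2\cM(\tilde u_n)-\cP(\tilde u_n)=\cE_{c_n}(u_n)+o(1)\leq\cE_\infty(Q)+o(1).$$
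Hence Lemma \ref{compact} applies to $\tilde u_n$.
\end{proof}

\section{The midpoint argument: Proof of Proposition \ref{key}}\label{sec:midpoint}

If the proposition is false, there are $c_n\to\infty$ and $u_n,v_n\in\cA_{c_n}$ such that
\begin{equation}\label{contra}
0\leq\Delta_n:=\cE_{c_n}(u_n)+\cE_{c_n}(v_n)-2\cJ_{c_n}(M)<\tfrac1n\,d_{c_n}(u_n,v_n)^2.
\end{equation}
Lemma \ref{bound} gives $d_{c_n}(u_n,v_n)^2\lesssim1+\Delta_n$, so $\Delta_n\to0$. Condition \eqref{contra} is unchanged if symmetries are applied to $u_n$ and $v_n$ separately. By Lemma \ref{limit}, we may thus assume that $\tilde u_n\to Q$ and $\tilde v_n\to Q$ in $H^1(\R)$.

\medskip
\noindent\emph{Step 1: Alignment.}
For large $n$, the continuous function $(\theta,y)\mapsto\langle\tilde u_n,e^{i\theta}\tilde v_n(\cdot-y)\rangle$ is positive at the origin and tends to zero as $|y|\to\infty$. It therefore has a maximum. We apply a symmetry to $v_n$ so that the maximum is at the origin. This preserves $\|\tilde v_n\|_{H^1}$ and does not increase $\|\tilde u_n-\tilde v_n\|_{L^2}$, so we still have $\tilde v_n\to Q$ in $H^1(\R)$. Differentiating at the maximum, and using $\langle f,if\rangle=\langle f,\partial_xf\rangle=0$, we get
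\begin{equation}\label{orth}
\langle\tilde u_n-\tilde v_n,i\tilde v_n\rangle=\langle\tilde u_n-\tilde v_n,\partial_x\tilde v_n\rangle=0.
\end{equation}

Now write
$$u_n=m_n+\epsilon_nz_n,\qquad v_n=m_n-\epsilon_nz_n,\qquad \epsilon_n:=\tfrac12\|u_n-v_n\|_{c_n},\qquad\|z_n\|_{c_n}=1.$$
By \eqref{contra}, $\epsilon_n>0$ and $\Delta_n=o(\epsilon_n^2)$. By Lemma \ref{isometry},
\begin{equation}\label{mid}
\epsilon_n\to0,\qquad\|m_n\|_{c_n}\to\|Q\|_{H^1},\qquad m_n\to Q\ \textup{ in }L^2\cap L^{p+1}.
\end{equation}
Along a subsequence, the unit vectors $\tilde z_n$ converge weakly in $H^1(\R)$ to some $z$ with $\|z\|_{H^1}\leq1$. Since $z_n-\tilde z_n\to0$ in $L^2$, we have $z_n\to z$ weakly in $L^2$ and strongly in $L^2_{\rm loc}$. As $Q$ decays at infinity, it follows that $\cB(z_n)\to\cB(z)$. Moreover, $\langle z_n,m_n\rangle=0$, because $u_n$ and $v_n$ have the same mass. Passing to the limit in this identity and in \eqref{orth} divided by $\epsilon_n$, we obtain
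\begin{equation}\label{orth limit}
\langle z,Q\rangle=\langle z,iQ\rangle=\langle z,Q'\rangle=0.
\end{equation}

\medskip
\noindent\emph{Step 2: Comparison with the midpoint.}
Let
$$\cI_n(u):=\cE_{c_n}(u)+\tfrac\mu2\cM(u)=\tfrac12\|u\|_{c_n}^2-\cP(u).$$
Since $\cM(m_n)=M-\epsilon_n^2\cM(z_n)$, there is $\lambda_n=1+O(\epsilon_n^2)$ with $\cM(\lambda_nm_n)=M$. By \eqref{mid}, $\|\lambda_nm_n\|_{c_n}$ is bounded, so $\lambda_nm_n\in\cA_{c_n}$ for large $n$. Consequently,
$$\Delta_n\geq\cI_n(u_n)+\cI_n(v_n)-2\cI_n(\lambda_nm_n).$$
The normalization is negligible, because \eqref{mid} and \eqref{nehari} give
$$\cI_n(\lambda_nm_n)-\cI_n(m_n)=(\lambda_n-1)\Big\{\|Q\|_{H^1}^2-\|Q\|_{L^{p+1}}^{p+1}+o(1)\Big\}=o(\epsilon_n^2).$$
Next, by the parallelogram law and Taylor's formula,
$$\begin{aligned}
\cI_n(u_n)+\cI_n(v_n)-2\cI_n(m_n)&=\epsilon_n^2-\epsilon_n^2\int_{-1}^1(1-|s|)\,\cP''(m_n+s\epsilon_nz_n)[z_n,z_n]\,ds\\
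&=\epsilon_n^2\big\{1-\cB(z_n)+o(1)\big\}.
\end{aligned}$$
Here we used that $z_n$ is bounded in $L^{p+1}$ by \eqref{GN}, and that $m_n+s\epsilon_nz_n\to Q$ in $L^{p+1}$ uniformly for $|s|\leq1$. Combining the last three displays with $\Delta_n=o(\epsilon_n^2)$, we find
$$\cB(z)\geq1\geq\|z\|_{H^1}^2.$$
In particular, $z\neq0$. In view of \eqref{orth limit}, this contradicts Lemma \ref{nondeg}.\qed

\section{Uniqueness and stability: Proof of Theorem \ref{main}}\label{sec:main}

Let $c$ be large enough for Lemma \ref{bound} and Proposition \ref{key} to hold.

\begin{proof}[Proof of (i)]
By \eqref{two-point}, any minimizing sequence has a subsequence with $d_c(u_n,u_{n+1})<2^{-n}$. Applying symmetries to $u_2,u_3,\dots$ in turn, we arrange that $\|u_n-u_{n+1}\|_c<2^{-n}$. Then $u_n$ converges in $H^{1/2}(\R)$. Since $\cA_c$ is closed and $\cE_c$ is continuous, the limit $Q_c$ is a minimizer.

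If $v$ is any minimizer, then $d_c(Q_c,v)=0$ by \eqref{two-point}. That is, $e^{i\theta_n}Q_c(\cdot-y_n)\to v$ for some $\theta_n\in[0,2\pi]$ and $y_n\in\R$. The $y_n$ are bounded, since otherwise a subsequence would converge weakly to $0\neq v$. Taking a convergent subsequence of $(\theta_n,y_n)$, we get $v=e^{i\theta}Q_c(\cdot-y)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Lemma \ref{bound} gives $\|Q_c\|_c\lesssim1$. By \eqref{GN}, $\cM$ and $\cE_c$ are Lipschitz on bounded sets for $\|\cdot\|_c$, uniformly in $c$. Hence, if $\delta_0<1$ is small, the conservation laws give
$$\cE_c(u(t))=\cJ_c(M)+O(\delta),\qquad\cM(\lambda u(t))=M,$$
for a constant $\lambda=1+O(\delta)$.

Consider any $t\in I$ with $d_c(u(t),Q_c)\leq1$. Then $\|\lambda u(t)\|_c\lesssim1$, so $\lambda u(t)\in\cA_c$ if $c_0$ is large, and $\cE_c(\lambda u(t))=\cJ_c(M)+O(\delta)$. Applying \eqref{two-point} to $\lambda u(t)$ and $Q_c$, we obtain
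$$d_c(u(t),Q_c)\leq|\lambda-1|\,\|u(t)\|_c+d_c(\lambda u(t),Q_c)\leq C\sqrt\delta.$$
Decrease $\delta_0$ so that $C\sqrt{\delta_0}<1$. The continuous function $t\mapsto d_c(u(t),Q_c)$ starts below $1$ and never takes the value $1$. The last estimate therefore holds on all of $I$.
\end{proof}

\appendix

\section{The non-relativistic soliton}\label{sec:soliton}

Both lemmas are proved by completing a square. The first proof uses a device going back to Sz.-Nagy \cite{Nagy}. The second uses Jacobi's factorization and, as in \cite{We}, the derivative of the soliton with respect to its frequency.

\begin{proof}[Proof of Lemma \ref{compact}]
Let $\cS_\omega=\cE_\infty+\frac\omega2\cM$, and let $g_\omega(s)=(\omega s^2-\frac2{p+1}s^{p+1})^{1/2}$ for $0\leq s\leq\phi_\omega(0)$. Then $|\phi_\omega'|=g_\omega(\phi_\omega)$. If $f\in H^1(\R)$ satisfies $f(0)=\|f\|_{L^\infty}=\phi_\omega(0)$, and $\rho=|f|$, then
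\begin{equation}\label{square}
\cS_\omega(f)=\frac12\int_\R\big(|f'|^2+g_\omega(\rho)^2\big)dx\geq\int_\R|\rho'|g_\omega(\rho)\,dx\geq2\int_0^{\phi_\omega(0)}g_\omega(s)\,ds=\cS_\omega(\phi_\omega).
\end{equation}
Put $F(\omega)=\cS_\omega(\phi_\omega)-\frac\omega2M$. Since $\phi_\omega$ is a critical point of $\cS_\omega$, we have $F'(\omega)=\frac12(\cM(\phi_\omega)-M)$. Thus $F$ is strictly convex, and its minimum is $F(\mu)=\cE_\infty(Q)$.

Applying symmetries, we may assume that $f_n(0)=\|f_n\|_{L^\infty}=\phi_{\omega_n}(0)$, where the sequence $\omega_n>0$ is bounded. By \eqref{square},
$$F(\omega_n)\leq\cE_\infty(f_n)+o(1)\leq F(\mu)+o(1),$$
so $\omega_n\to\mu$. Along a subsequence, $f_n\to f$ weakly in $H^1$ and locally uniformly. Then $f(0)=\|f\|_{L^\infty}=Q(0)$ and $\cM(f)\leq M$. Weak lower semicontinuity and Fatou's lemma, applied to the first integral in \eqref{square}, give
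$$\cS_\mu(f)\leq\liminf_{n\to\infty}\cS_{\omega_n}(f_n)\leq\cS_\mu(Q).$$
Hence equality holds in \eqref{square} for $f$, which forces $|f'|=|\rho'|=g_\mu(\rho)$ almost everywhere. Separating variables, we get
$$\int_{\rho(x)}^{Q(0)}\frac{ds}{g_\mu(s)}\leq|x|=\int_{Q(x)}^{Q(0)}\frac{ds}{g_\mu(s)},$$
that is, $\rho\geq Q$. Since $\cM(f)\leq\cM(Q)$, we have $\rho=Q$. The identity $|f'|=|\rho'|$ makes the phase of $f$ constant, so $f=Q$.

Finally, $\cM(f_n)\to\cM(Q)$ gives $f_n\to Q$ in $L^2$, and hence in $L^{p+1}$. The energy assumption then yields $\limsup\|f_n'\|_{L^2}\leq\|Q'\|_{L^2}$, so $f_n\to Q$ in $H^1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nondeg}]
Write $z=a+ib$ with $a,b$ real. In the sense of quadratic forms,
$$\|z\|_{H^1}^2-\cB(z)=\langle\cL_+a,a\rangle+\langle\cL_-b,b\rangle,$$
where $\cL_+=-\partial_x^2+\mu-pQ^{p-1}$ and $\cL_-=-\partial_x^2+\mu-Q^{p-1}$. With $R=\partial_\omega\phi_\omega|_{\omega=\mu}$, we have
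$$\cL_-Q=0,\qquad\cL_+Q'=0,\qquad\cL_+R=-Q,\qquad R(0)>0,\qquad\langle Q,R\rangle>0.$$
Decompose $a=w+tR$, choosing $t\in\R$ so that $w(0)=0$. Since $\langle a,Q\rangle=0$, we have $\langle w,Q\rangle=-t\langle Q,R\rangle$, and therefore $\langle\cL_+a,a\rangle=\langle\cL_+w,w\rangle+t^2\langle Q,R\rangle$.

Wherever $\psi\neq0$, we have the identity
$$(w')^2+\frac{\psi''}{\psi}w^2=\Big(w'-\frac{\psi'}{\psi}w\Big)^2+\Big(\frac{\psi'}{\psi}w^2\Big)'.$$
We integrate it with $\psi=Q'$ on each half-line, and with $(\psi,w)$ replaced by $(Q,b)$ on $\R$. The boundary terms vanish, because $Q'/Q$ is bounded, $|Q''/Q'|\lesssim1+|x|^{-1}$, and $w(x)^2=o(|x|)$ as $x\to0$. We arrive at
$$\|z\|_{H^1}^2-\cB(z)=\int_\R\Big(w'-\frac{Q''}{Q'}w\Big)^2dx+t^2\langle Q,R\rangle+\int_\R\Big(b'-\frac{Q'}{Q}b\Big)^2dx\geq0.$$
If this vanishes, then $t=0$, $b=\beta Q$, and $a=\alpha_\pm Q'$ on $\{\pm x>0\}$, for some constants $\beta,\alpha_\pm$. The conditions $\langle z,iQ\rangle=0$, $\langle z,Q\rangle=0$ and $\langle z,Q'\rangle=0$ give $\beta=0$, $\alpha_+=\alpha_-$ and $\alpha_+=-\alpha_-$, respectively. Thus $z=0$, which was excluded.
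\end{proof}

\end{document}
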